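\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Witt}{\mathbb W}
\newcommand{\Faces}{\mathcal F}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\Bn}{\mathcal B_n}
\newcommand{\Dn}{\mathcal D_n}
\newcommand{\Inv}[1]{(k\Faces)^{#1}}
\newcommand{\Fun}{\mathcal O}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lp}{\operatorname{loop}_p}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\begin{document}

\title[The quiver of the descent algebra in arbitrary characteristic]
{On the quiver of the descent algebra\\ in arbitrary characteristic}
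\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quivers of the descent algebras of types $A$ and $B$ over
every field. The method is to regard the dual of the descent algebra as a
space of functions on a monoid of noncommutative power series. We also show
that type $D$ has no comparable description: its arrow multiplicities are
unbounded in every characteristic, and in characteristic zero it is NP-hard
to decide whether two given vertices are joined by an arrow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solomon's descent algebra $\Sigma_k(W)$ of a finite Coxeter group $W$
\cite{Solomon} is defined over any field $k$. Whatever the characteristic $p$
of $k$, its simple modules are one dimensional \cite{APW}, so it is a quotient
of the path algebra of a canonical quiver. Schocker found this quiver in type
$A$ for $p=0$ \cite{Schocker}. Saliola found it in types $A$ and $B$ whenever
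$p$ does not divide $|W|$ \cite[Theorems 8.1 and 9.1]{Saliola}. Much less has
been known for the remaining primes. Benson and Lim showed that, for each $W$,
all primes outside a specified finite set give the same quiver as
characteristic zero \cite{BensonLim}. Erdmann and Lim computed small modular
cases in their work on representation type, and proposed a conjecture for the
quivers of type $A$ \cite{ELA}. Their 2026 article \cite{EL} records the
modular problem as open.

Here we remove the hypothesis on the characteristic from both of Saliola's
theorems. Call two partitions $p$-equivalent if they are connected by moves
that exchange $p$ equal parts for their sum. In type $A$, and in type $B$ for
$p\ne2$, the quiver is obtained from the quiver in characteristic zero as
follows. Identify $p$-equivalent vertices. From one class to another, draw the
largest number of arrows that occurs between their representatives. Finally,
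at the class of the partition that has $n_m$ parts equal to $m$ for each $m$
prime to $p$, and no other parts, attach
\[
\sum_{m:\,n_m>0}\lfloor\log_p n_m\rfloor
\]
loops. In type $B_n$ with $p=2$ there is one vertex, and it carries exactly $n$
loops. The precise statements are Theorems \ref{t:A} and \ref{t:B}.

It is natural to expect a similar list of moves in type $D$, and
\cite[\S10]{Saliola} suggests that the arguments for types $A$ and $B$ can be
adapted to it. We show that there is no such list. Theorem \ref{t:D} identifies
a family of arrow multiplicities in type $D$ with the numbers of solutions of a
strongly NP-complete matching problem. We do not determine the whole quiver in
that type.

The article is arranged as follows. Section \ref{s:background} recalls the
geometric model $\Inv W$ of the descent algebra and expresses arrows as
derivations. Section \ref{s:monoid} turns these derivations into functions on a
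monoid. Section \ref{s:filtration} filters the group of units of this monoid,
and Section \ref{s:derivations} uses the filtration to analyze derivations.
Sections \ref{s:A}, \ref{s:B} and \ref{s:D} treat types $A$, $B$ and $D$.
Section \ref{s:future} lists what remains open.

Several ingredients come from earlier work. The duality between descent
algebras and quasisymmetric functions is due to Gessel \cite{Gessel} in type
$A$ and to Chow \cite{Chow} in type $B$. Our filtration rests on Hazewinkel's
polynomial generators for the quasisymmetric functions over $\Z$
\cite{Hazewinkel}. In characteristic zero the role of the free Lie algebra goes
back to Garsia and Reutenauer \cite{GR}, and substitution of Lie monomials is
the basis of the work of Bishop and Pfeiffer \cite{BP,Bishop}. The loops in type
$A$ turn out to come from the character ring of the symmetric group, whose
blocks and Loewy series modulo $p$ were described by Bonnaf\'e
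\cite{Bonnafe1,Bonnafe2}.

\section{The Descent Algebra and its Quiver}
\label{s:background}

Throughout, $k$ is a field of characteristic $p\ge0$. If $M$ is an abelian
group, then $kM$ denotes $k\otimes_\Z M$.

\subsection{The invariant subalgebra}
Let $\Faces$ be the set of faces of the reflection arrangement of $W$, and let
$F(u)$ be the face containing the vector $u$. The rule
$F(u)F(u')=F(u+\epsilon u')$, for small $\epsilon>0$, makes $\Faces$ a monoid on
which $W$ acts. By Bidigare's theorem \cite{Bidigare}, \cite[Theorem 7]{Brown},
which holds over $\Z$, the invariant subalgebra $\Inv W$ of the monoid algebra is
anti-isomorphic to $\Sigma_k(W)$. We work with $\Inv W$. Reversing all arrows
gives the results for $\Sigma_k(W)$.

A \defn{flat} is an intersection of reflecting hyperplanes. Each flat $X$ gives
an algebra homomorphism $\chi_X:k\Faces\to k$, equal to $1$ on the faces
contained in $X$ and to $0$ on the others. Over any field the common kernel of
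these maps is nilpotent \cite{Bidigare,Brown}. Hence the simple
$\Inv W$-modules are one dimensional, and they are afforded by the restrictions
of the $\chi_X$.

A \defn{word} is a finite sequence $\alpha$ of positive integers. Its
\defn{length} $\ell(\alpha)$ is its number of letters and its \defn{degree}
$|\alpha|$ is their sum. For the symmetric group $\Sn$ acting on
$\mathbb R^n$, the \defn{type} of $F(u)$ is the word that lists the
multiplicities of the values of the $u_i$, from the smallest value to the
largest. For the hyperoctahedral group $\Bn$ we list instead the multiplicities
of the nonzero values of the $|u_i|$. Let $\bx_\alpha$ be the sum of the faces
of type $\alpha$. These sums form a basis of $\Inv W$, with $|\alpha|=n$ in type
$A$ and $|\alpha|\le n$ in type $B$.

\subsection{Arrows and derivations}
Let $A$ be a finite dimensional $k$-algebra whose simple modules are one
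dimensional. The vertices of its \defn{quiver} are the algebra homomorphisms
$\chi:A\to k$. If $\{e_\chi\}$ is a corresponding complete system of primitive
orthogonal idempotents, then the number of arrows from $\psi$ to $\chi$ is
$\dim e_\chi(\rad A/\rad^2A)e_\psi$. A \defn{$(\chi,\psi)$-derivation} is a
linear map $f:A\to k$ with $f(ab)=\chi(a)f(b)+f(a)\psi(b)$. The following is
standard.

\begin{Lemma}
\label{l:arrows}
The number of arrows from $\psi$ to $\chi$ is the dimension of the space of
$(\chi,\psi)$-derivations modulo the multiples of $\chi-\psi$.
\end{Lemma}

\begin{proof}
A derivation kills $\rad^2A$ and satisfies $f(r)=f(e_\chi re_\psi)$ for
$r\in\rad A$. Every linear form on $\rad A$ with these two properties extends to
a derivation that vanishes on the chosen idempotents. A derivation that
vanishes on $\rad A$ is a derivation of a product of copies of $k$, and so is a
multiple of $\chi-\psi$.
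\end{proof}

The quiver is unchanged by extending the field, so \emph{we assume from now on
that $k$ is algebraically closed}.

\subsection{Equivalence of partitions}
Suppose $p>0$. For a partition $\lambda$ and a positive integer $m$ with
$p\nmid m$, put
\[
n_m(\lambda)=\sum_{r\ge0}p^r\cdot\#\{i:\lambda_i=mp^r\},
\qquad
\lp(\lambda)=\sum_{m:\,n_m(\lambda)>0}\lfloor\log_pn_m(\lambda)\rfloor .
\]
Partitions $\lambda$ and $\mu$ are \defn{$p$-equivalent}, written
$\lambda\sim\mu$, if $n_m(\lambda)=n_m(\mu)$ for all such $m$. The class of
$\lambda$ is denoted by $[\lambda]$. A partition is \defn{$p$-regular} if no
part occurs $p$ or more times. Replacing $p$ equal parts by their sum preserves
the class, and expansions in base $p$ are unique. So each class contains exactly
one $p$-regular partition, and it has fewer parts than every other member of
the class.

If $p=0$, we agree that $p\nmid m$ for all $m\ge1$, that $\sim$ is equality,
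that all partitions are $p$-regular, and that $\lp(\lambda)=0$.

\begin{Lemma}
\label{l:unique}
Let $\alpha$ and $\beta$ be $p$-regular partitions with the same number $r\ge2$
of parts. Then $\alpha\not\sim(|\alpha|)$. If
$\alpha\cup(|\beta|)\sim\beta\cup(|\alpha|)$, then $\alpha=\beta$.
\end{Lemma}

\begin{proof}
The partitions $\alpha$ and $(|\alpha|)$ are different and both are
$p$-regular, which gives the first claim. For the second, we may assume
$|\alpha|\ge|\beta|$. Then $\beta\cup(|\alpha|)$ is $p$-regular. The equivalent
partition $\alpha\cup(|\beta|)$ has the same number of parts, so the two are
equal. As $|\alpha|$ is not a part of $\alpha$, we get $|\alpha|=|\beta|$ and
$\alpha=\beta$.
\end{proof}

\section{A Monoid of Power Series}
\label{s:monoid}

In this section we describe the dual of $\Inv W$ in types $A$ and $B$. This is
a reformulation of the dualities of Gessel and Chow.

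\subsection{Quasisymmetric functions}
The ring $\QSym$ has the $\Z$-basis
\[
M_{a_1\cdots a_r}=\sum_{i_1<\dots<i_r}x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}
\]
indexed by words. The product $M_\alpha M_\beta$ is the sum of the $M_\delta$
over the shuffles $\delta$ of $\alpha$ and $\beta$, plus terms indexed by
shorter words. For example, $M_aM_b=M_{ab}+M_{ba}+M_{a+b}$.

Let $K$ be a commutative ring. Consider formal series over $K$ in noncommuting
variables $v_1,v_2,\dots$, where $v_a$ has degree $a$ and length $1$. Write
$v_{a_1\cdots a_r}=v_{a_1}\cdots v_{a_r}$ and $v_0=1$. We identify a ring
homomorphism $g:\QSym\to K$ with the series $\sum_\alpha g(M_\alpha)v_\alpha$,
and we write $f(g)$ for $g(f)$. The series that arise are exactly the
\defn{group-like} ones: those with constant term $1$ and
$\Delta(g)=g\otimes g$, where $\Delta$ is the continuous algebra map with
$\Delta(v_a)=\sum_{i+j=a}v_i\otimes v_j$ (see \cite[Chapter 5]{GrinbergReiner}).
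They form a group under multiplication.

Put $\sigma(x)=\sum_{a\ge0}x^av_a$ and $\sigma=\sigma(1)$. The series
$\sigma(x_1)\cdots\sigma(x_m)$ is evaluation at $(x_1,\dots,x_m,0,\dots)$, and
we call it an \defn{alphabet}. Quasisymmetric functions in several sets of
variables are determined by their values at alphabets with indeterminate
entries. So a polynomial identity over $\Z$ among the coefficients of
group-like series holds in general once it holds for alphabets.

For a series $g$, let $g(x)$ be obtained by replacing each $v_a$ by $x^av_a$,
and let $\bar g$ be obtained by reversing all words. For a group-like series
$h$, let $\phi_h$ be the continuous algebra endomorphism that sends $v_a$ to the
component of degree $a$ of $h$. These three operations commute with $\Delta$, so
they preserve group-like series. By definition,
\begin{equation}
\label{e:substitution}
M_\alpha(\phi_h(g))=\sum_{\alpha=\alpha_1\cdots\alpha_r}
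M_{(|\alpha_1|,\dots,|\alpha_r|)}(g)\,M_{\alpha_1}(h)\cdots M_{\alpha_r}(h),
\end{equation}
where the sum is over the factorizations of $\alpha$ into nonempty words.

\subsection{The monoid}
We define a graded ring $R$, elements $P_a\in R$, and a product $*$ on the
\defn{$K$-points} of $R$, that is, on the ring homomorphisms $R\to K$.

\emph{Type $A$.} Let $R=\QSym$ and $P_a=M_a$, and put
\[
g*h=\phi_h(g).
\]
The product of the alphabets $(x_i)$ and $(y_j)$ is the alphabet $(x_iy_j)$,
listed in lexicographic order of $(i,j)$. Hence $*$ is associative. Its identity
is $\sigma$.

\emph{Type $B$.} Let $R=\QSym[t]$, with $t$ of degree $1$. A point is a pair
$\gamma=(t,g)$, and we call $g$ the series of $\gamma$. Put
\begin{equation}
\label{e:Bproduct}
\pi(\gamma)=\bar g\,\sigma(t)\,g,\qquad
(t,g)*(t',g')=\big(tt',\ g'(t)\,\phi_{\pi(t',g')}(g)\big).
\end{equation}
If $g$ is the alphabet $(x_1,\dots,x_m)$, then $\pi(\gamma)$ is the palindrome
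$(x_m,\dots,x_1,t,x_1,\dots,x_m)$. The lexicographic product of two such
palindromes is another one, and \eqref{e:Bproduct} gives its middle entry and
its right half. Hence $*$ is associative, with identity $(1,1)$, and
\begin{equation}
\label{e:pi}
\pi(\gamma*\gamma')=\phi_{\pi(\gamma')}(\pi(\gamma)).
\end{equation}
Let $P_a=t^a+2M_a$, so that $P_a(\gamma)=M_a(\pi(\gamma))$.

In both types the functions $P_a$ are multiplicative for $*$, and so is $t$ in
type $B$. A product of these functions will be called a \defn{monomial}. For a
word or a partition $\lambda$, let $P_\lambda=\prod_iP_{\lambda_i}$. The
monomials of degree $n$ are
\[
\chi_\lambda=P_\lambda\quad(\text{type }A,\ |\lambda|=n),\qquad
\chi_\lambda=t^{n-|\lambda|}P_\lambda\quad(\text{type }B,\ |\lambda|\le n).
\]

\subsection{The dual of the invariant subalgebra}
We identify the dual space of $\Inv W$ with the component of degree $n$ of $kR$.
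The basis dual to $\{\bx_\alpha\}$ is taken to be $\{M_\alpha\}$ in type $A$ and
$\{t^{n-|\alpha|}M_\alpha\}$ in type $B$.

\begin{Proposition}
\label{p:dual}
The algebra homomorphisms $\Inv W\to k$ are the $\chi_\lambda$. An element
$f\in kR$ of degree $n$ is a $(\chi_\lambda,\chi_\mu)$-derivation if and only if
\begin{equation}
\label{e:derivation}
f(\gamma*\gamma')=\chi_\lambda(\gamma)f(\gamma')+f(\gamma)\chi_\mu(\gamma')
\end{equation}
holds identically in the points $\gamma$ and $\gamma'$, that is, in
$kR\otimes kR$.
\end{Proposition}

\begin{proof}
Define $\Theta(\gamma)\in(K\Faces)^W$ by $\langle f,\Theta(\gamma)\rangle=f(\gamma)$
for all $f\in R$ of degree $n$. Suppose the series of $\gamma$ is the alphabet
$(x_1,\dots,x_m)$. Let $I=\{1,\dots,m\}$ in type $A$. In type $B$, let
$I=\{-m,\dots,m\}$, $x_0=t$ and $x_{-i}=x_i$. Grouping vectors by their faces
shows that
\[
\Theta(\gamma)=\sum_{u\in I^n}x_{u_1}\cdots x_{u_n}F(u).
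\]
We have $F(u)F(u')=F(u+\epsilon u')$, and the numbers $i+\epsilon j$ are ordered
lexicographically. Therefore
$\Theta(\gamma)\Theta(\gamma')=\Theta(\gamma*\gamma')$ for alphabets, and hence
for all points. So the map $f\mapsto f(\gamma*\gamma')$ is dual to
multiplication, which proves the second assertion.

Applying $\chi_X$ to $\Theta(\gamma)$ restricts the sum to the vectors $u\in X$.
The flat $X$ is spanned by vectors with disjoint supports and entries in
$\{0,1\}$ in type $A$, or in $\{0,\pm1\}$ in type $B$. If $\lambda$ lists the
sizes of these supports, then the restricted sum is $\chi_\lambda(\gamma)$.
\end{proof}

\section{A Filtration by Length}
\label{s:filtration}

\emph{In this section and the next, we assume $p\neq2$ in type $B$.}

\subsection{Polynomial generators}
A nonempty word is \defn{Lyndon} if it is lexicographically smaller than each
of its proper nonempty suffixes. It is \defn{reduced} if its letters have
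greatest common divisor $1$. Let $d\cdot\alpha$ be the word obtained by
multiplying all letters of $\alpha$ by $d$. Every Lyndon word is uniquely of the
form $d\cdot\alpha$ with $\alpha$ a reduced Lyndon word. Define $e_d(\alpha)$ by
\begin{equation}
\label{e:E}
E_\alpha=\sum_{d\ge0}e_d(\alpha)q^d
=\exp\Big(\sum_{d\ge1}\frac{(-1)^{d-1}}{d}M_{d\cdot\alpha}\,q^d\Big).
\end{equation}
Thus the $e_d(\alpha)$ and the $M_{d\cdot\alpha}$ are related as elementary
symmetric functions are to power sums.

\begin{Theorem}[Hazewinkel \cite{Hazewinkel}; see also {\cite[\S6.5]{GrinbergReiner}}]
\label{t:Hazewinkel}
The elements $e_d(\alpha)$, where $d\ge1$ and $\alpha$ is a reduced Lyndon word,
lie in $\QSym$ and generate it freely as a polynomial ring over $\Z$.
\end{Theorem}

For $l\ge1$, let $\Lambda_l$ be the subring generated by those generators with
$\ell(\alpha)=l$. It contains $M_\alpha$ for every Lyndon word $\alpha$ of length
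$l$. Let $R_l\subseteq R$ be generated by $\Lambda_1,\dots,\Lambda_l$, together
with $t$ in type $B$.

\begin{Lemma}
\label{l:Rl}
The ring $R_l$ contains every $M_\alpha$ with $\ell(\alpha)\le l$, and these
elements (with $t$ in type $B$) generate $\Q\otimes R_l$. If $f\in R_l$, then
$f(\gamma*\gamma')$ is given by an element of $R_l\otimes R_l$.
\end{Lemma}

\begin{proof}
By \eqref{e:E}, $\Q\otimes R_l$ is generated by the $M_\alpha$ with $\alpha$
Lyndon of length at most $l$ (and $t$). The Lyndon words generate the shuffle
algebra over $\Q$ \cite[Theorem 6.1]{Reutenauer}. So induction on length shows
that $\Q\otimes R_l$ contains all $M_\alpha$ with $\ell(\alpha)\le l$. By
\eqref{e:substitution} and \eqref{e:Bproduct}, the last assertion also holds
after tensoring with $\Q$. Both conclusions descend to $\Z$, because Theorem
\ref{t:Hazewinkel} makes $R_l$ a direct summand of the free abelian group $R$.
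\end{proof}

Newton's identity expresses $M_m$ as $\pm m\,e_m(1)$ plus a polynomial in the
$e_d(1)$ with $d<m$. So for $p\nmid m$ we may replace $e_m(1)$ by $P_m$ in the
list of polynomial generators of $kR$. If $p>0$, then $P_{pa}=P_a^p$ in $kR$.
It follows that
\begin{equation}
\label{e:vertices}
\chi_\lambda=\chi_\mu\text{ in }kR
\quad\text{if and only if}\quad\lambda\sim\mu .
\end{equation}

\subsection{The group of units}
Let $G$ be the set of $k$-points at which no monomial vanishes. It is closed
under $*$. Suppose a group-like series $h$ has $M_a(h)\ne0$ for all $a$. Then
$\phi_h(v_a)$ is a nonzero multiple of $v_a$ plus a polynomial in
$v_1,\dots,v_{a-1}$, so $\phi_h$ is invertible, and its inverse commutes with
$\Delta$. By the formulas for $*$, right multiplication by an element of $G$ is
therefore a bijection on $k$-points. Hence $G$ is a group.

Let $\Fun_l$ be obtained from $kR_l$ by inverting all monomials. The set $G$ is
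defined by the nonvanishing of some of the polynomial generators of $kR$, and
$k$ is infinite. So elements of $\Fun_l$ are determined by their values on $G$.

For $l\ge2$, let $G_l(K)$ be the set of $K$-points that agree with the identity
on $R_{l-1}$, and put $G_l=G_l(k)$. By Lemma \ref{l:Rl}, agreement on $R_{l-1}$
is compatible with $*$. So $G_l$ is a normal subgroup of $G$, and two elements
of $G$ lie in the same coset exactly when they agree on $R_{l-1}$. All monomials
take the value $1$ on $G_2$.

Every element of $G_l$ is a specialization of a \defn{generic point} in
$G_l(K)$, where $K=\Lambda_l\otimes\Lambda_{l+1}\otimes\cdots$. This ring is
torsion-free. This is what allows us to prove identities on the groups $G_l$ by
computing in characteristic zero.

\subsection{Leading terms}
The series of the identity is $\sigma$ in type $A$ and $1$ in type $B$. Denote
it by $g_0$. The series of $\gamma\in G_l(K)$ has the form $g_0+Y_\gamma$, where
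all words in $Y_\gamma$ have length at least $l$. The part of $Y_\gamma$ of
length $l$, which may be zero, is the \defn{leading term} of $\gamma$ in $G_l$.

Let $\Lie_l$ be the $\Z$-span of the Lie monomials of length $l$ in the $v_a$.
It has a basis indexed by the Lyndon words $\alpha$ of length $l$, in which the
element indexed by $\alpha$ is $v_\alpha$ plus a combination of lexicographically
larger rearrangements of $v_\alpha$ \cite[Chapters 4 and 5]{Reutenauer}. In
particular, $\Lie_l$ is a direct summand of the free associative ring, and the
coefficients of the Lyndon words are coordinates on $k\Lie_l$.

\begin{Lemma}
\label{l:leading}
Let $l\ge2$ and $N\ge1$. Truncated to degrees at most $N$, the leading terms of
the elements of $G_l$ span the part of $k\Lie_l$ of degree at most $N$.
\end{Lemma}

\begin{proof}
Let $g$ be the series of the generic point and $y$ its leading term. The series
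$g_0^{-1}g$ is group-like, and it equals $1+y$ plus longer words. Comparing terms
of total length $l$ in its coproduct shows that $y$ is primitive for the
coproduct in which every $v_a$ is primitive. So the homogeneous components of
$y$ are Lie polynomials over $\Q\otimes K$ \cite[Theorem 1.4]{Reutenauer}. They
lie in $K\otimes\Lie_l$, since $\Lie_l$ is a direct summand. By specialization,
the components of the leading term of any element of $G_l$ lie in $k\Lie_l$.

A linear form that kills all the truncated leading terms gives a combination
$\sum c_\alpha M_\alpha$, over Lyndon words of length $l$, that vanishes on
$G_l$. This combination lies in $k\Lambda_l$, whose generators take arbitrary
values on $G_l$. So it is zero, and all $c_\alpha$ are zero.
\end{proof}

For a series $z$, let $\partial_z$ be the continuous derivation that sends $v_a$
to the component of degree $a$ of $z$. It preserves degrees. Put $\hat z=z$ in
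type $A$ and $\hat z=z+\bar z$ in type $B$.

\begin{Lemma}
\label{l:commutator}
Let $i,j\ge2$, and let $\gamma\in G_i(K)$ and $\gamma'\in G_j(K)$ have leading
terms $y$ and $z$. Modulo words of length at least $i+j$,
\begin{equation}
\label{e:expansion}
Y_{\gamma*\gamma'}\equiv Y_\gamma+Y_{\gamma'}+\partial_{\hat z}y .
\end{equation}
If $K=k$, then the element $\eta$ defined by
$\gamma*\gamma'=\gamma'*\gamma*\eta$ lies in $G_{i+j-1}$ and has leading term
$\partial_{\hat z}y-\partial_{\hat y}z$.
\end{Lemma}

\begin{proof}
Let $h=\gamma'$ in type $A$ and $h=\pi(\gamma')$ in type $B$. Then $h$ is
$\sigma+\hat z$ plus words of length greater than $j$. Hence
$\phi_h(Y_\gamma)\equiv Y_\gamma+\partial_{\hat z}y$. The series of
$\gamma*\gamma'$ is $h+\phi_h(Y_\gamma)$ in type $A$ and
$(1+Y_{\gamma'})(1+\phi_h(Y_\gamma))$ in type $B$. This proves
\eqref{e:expansion}.

Put $l=i+j-1$. By \eqref{e:expansion}, $\gamma*\gamma'$ and $\gamma'*\gamma$
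agree on all $M_\alpha$ with $\ell(\alpha)<l$. For a pair of independent generic
points, Lemma \ref{l:Rl} then shows that they agree on $R_{l-1}$. By
specialization the same holds over $k$, so $\eta\in G_l$. Now apply
\eqref{e:expansion} to $\gamma'*\gamma\in G_2$ and $\eta\in G_l$. It shows that
the leading term of $\eta$ is the part of length $l$ of
$Y_{\gamma*\gamma'}-Y_{\gamma'*\gamma}$.
\end{proof}

\section{On the Derivations of $\Inv W$}
\label{s:derivations}

Fix $\chi_\lambda$ and $\chi_\mu$. In this section a \defn{derivation} is an
element $f\in kR$ of degree $n$ that satisfies \eqref{e:derivation}. We first
bound the level $l$ at which a derivation can occur, and then work down to
$l=1$.

\subsection{Restriction to $G_l$}

\begin{Lemma}
\label{l:restriction}
Let $l\ge2$, and suppose that $f\in\Fun_l$ satisfies \eqref{e:derivation} on $G$.
Then $f$ agrees on $G_l$ with a unique finite sum $\sum c_\alpha M_\alpha$ over
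Lyndon words of length $l$. If this sum is zero, then $f\in\Fun_{l-1}$.
\end{Lemma}

\begin{proof}
By \eqref{e:expansion}, the functions $M_\alpha$ with $\ell(\alpha)=l$ are
additive on $G_l(K)$. So \eqref{e:E} gives
$E_\alpha(\gamma*\gamma')=E_\alpha(\gamma)E_\alpha(\gamma')$ for generic points,
and hence on $G_l$. Thus the product on $G_l$ induces on $k\Lambda_l$ the
coproduct of a tensor product of copies of the Hopf algebra of symmetric
functions, one for each reduced Lyndon word of length $l$.

The restriction of $f$ to $G_l$ is given by an element of $k\Lambda_l$. It is
additive by \eqref{e:derivation}, so this element is primitive. The primitive
elements of a tensor product are the sums of primitive elements of the factors.
The Hopf algebra of symmetric functions is self-dual over $\Z$ and is a
polynomial ring with one generator in each positive degree. Over any field,
therefore, its primitive elements of degree $d\ge1$ form a line, and this line
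contains the nonzero power sum of degree $d$. In our case the power sums are the
$M_{d\cdot\alpha}$. This proves existence. Uniqueness follows from Lemma
\ref{l:leading}.

If $f$ vanishes on $G_l$, then $f(\gamma*\eta)=f(\gamma)$ for $\gamma\in G$ and
$\eta\in G_l$. So $f$ takes equal values at elements of $G$ that agree on
$R_{l-1}$. Setting the generators of $\Lambda_l$ equal to zero therefore does
not change $f$.
\end{proof}

\begin{Proposition}
\label{p:bounded}
Every derivation lies in $kR_2$ in type $A$, and in $kR_3$ in type $B$.
\end{Proposition}

\begin{proof}
Let $j=2$ in type $A$ and $j=3$ in type $B$. Suppose $f\in kR_l$ is a derivation
and $l>j$. We show that $f\in kR_{l-1}$. Put $i=l-j+1\ge2$.

By Lemma \ref{l:restriction}, the value of $f$ at an element of $G_l$ is obtained
by applying a linear form $\xi$ to its leading term, and $\xi$ involves only
finitely many degrees. Since $f$ is additive on $G_2$, it kills the commutators
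$\eta$ of Lemma \ref{l:commutator}. By bilinearity and Lemma \ref{l:leading},
\begin{equation}
\label{e:xi}
\xi(\partial_{\hat z}y-\partial_{\hat y}z)=0
\qquad(y\in k\Lie_i,\ z\in k\Lie_j).
\end{equation}

The Jacobi identity lets us move any chosen letter of a Lie monomial to the
innermost position. So $\Lie_l$ is spanned over $\Z$ by the elements
\[
u=[v_{a_1},[v_{a_2},\dots,[v_{a_{l-1}},v_{a_l}]\dots]]
\qquad\text{with } a_l=\max(a_1,\dots,a_l).
\]
Let $z$ be the innermost bracket of length $j$ in $u$, let $d$ be its degree,
and let $y\in\Lie_i$ be obtained from $u$ by replacing $z$ with $v_d$. Since
$d>a_l$, the letter $v_d$ occurs just once in $y$, and so $\partial_zy=u$. Since
$y$ has degree greater than $d$, we have $\partial_{\hat y}z=0$. Finally,
$\hat z=z$ in type $A$, and $\hat z=2z$ in type $B$ because Lie elements of
length $3$ are fixed by reversal. So \eqref{e:xi} gives $\xi(u)=0$. Hence $f$
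vanishes on $G_l$, and $f\in kR_l\cap\Fun_{l-1}=kR_{l-1}$.
\end{proof}

\subsection{Lowering the level}

\begin{Proposition}
\label{p:lowering}
Let $l\ge2$. Suppose that for each Lyndon word $\alpha$ of length $l$ we are given
a monomial $T_\alpha$ and an element $D_\alpha\in M_\alpha+kR_{l-1}$, both of
degree $|\alpha|$, such that
\begin{equation}
\label{e:D}
D_\alpha(\gamma*\gamma')
=T_\alpha(\gamma)D_\alpha(\gamma')+D_\alpha(\gamma)P_\alpha(\gamma').
\end{equation}
Then the space of derivations in $kR_l$, modulo those in $kR_{l-1}$, has a basis
consisting of the elements $\chi D_\alpha$, where $\alpha$ runs over the Lyndon
words of length $l$ for which there is a monomial $\chi$ with
\[
\chi_\lambda=\chi T_\alpha\qquad\text{and}\qquad\chi_\mu=\chi P_\alpha .
\]
\end{Proposition}

\begin{proof}
These elements are derivations because monomials are multiplicative. We have
$kR_l=kR_{l-1}\otimes k\Lambda_l$ and $\Fun_l=\Fun_{l-1}\otimes k\Lambda_l$, and
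$1$ and the $M_\alpha$ are linearly independent in $k\Lambda_l$. So the elements
$\chi D_\alpha$ are linearly independent modulo $kR_{l-1}$.

By \eqref{e:D}, $D_\alpha$ vanishes at the identity. So does $M_\alpha$, and hence
$D_\alpha=M_\alpha$ on $G_l$. Let $f\in kR_l$ be a derivation, and write
$f=\sum c_\alpha D_\alpha$ on $G_l$ by Lemma \ref{l:restriction}. Take
$\gamma\in G$ and $\eta\in G_l$, and define $\eta'\in G_l$ by
$\eta'*\gamma=\gamma*\eta$. Applying \eqref{e:derivation} and \eqref{e:D} to both
sides gives
\[
f(\eta')=\frac{\chi_\lambda(\gamma)}{\chi_\mu(\gamma)}f(\eta),\qquad
D_\alpha(\eta')=\frac{T_\alpha(\gamma)}{P_\alpha(\gamma)}D_\alpha(\eta).
\]
The $D_\alpha$ are linearly independent on $G_l$. So
$\chi_\lambda/T_\alpha=\chi_\mu/P_\alpha$ whenever $c_\alpha\ne0$. It follows that
\[
f'=f-\sum_\alpha c_\alpha\frac{\chi_\lambda}{T_\alpha}D_\alpha\in\Fun_l
\]
satisfies \eqref{e:derivation} on $G$. It vanishes on $G_l$, so
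$f'\in\Fun_{l-1}$.

Thus $f\equiv\sum c_\alpha(\chi_\lambda/T_\alpha)M_\alpha$ modulo $\Fun_{l-1}$.
Since $f$ lies in $kR_{l-1}\otimes k\Lambda_l$, each coefficient
$c_\alpha\chi_\lambda/T_\alpha$ lies in $kR_{l-1}$. The $P_m$ with $p\nmid m$
(and $t$) are among the polynomial generators of this ring, so
$\chi_\lambda/T_\alpha$ is a monomial whenever $c_\alpha\ne0$. Consequently $f'$
is a derivation in $kR_l\cap\Fun_{l-1}=kR_{l-1}$.
\end{proof}

\subsection{Level one}
In type $A$, $R_1$ is the ring of symmetric functions, and the next result is a
statement about the character ring of $\Sn$; compare \cite{Bonnafe1,Bonnafe2}.
We give a proof by Witt vectors that covers both types.

\begin{Proposition}
\label{p:one}
If $\lambda\not\sim\mu$, then the derivations in $kR_1$ are the multiples of
$\chi_\lambda-\chi_\mu$. If $\lambda\sim\mu$, then they form a space of dimension
$\lp(\lambda)$.
\end{Proposition}

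\begin{proof}
The ring $\Q\otimes R_1$ is generated by multiplicative functions. So
$f(\gamma*\gamma')=f(\gamma'*\gamma)$ for $f\in R_1$, and hence for $f\in kR_1$.
For a derivation this says
$(\chi_\lambda-\chi_\mu)\otimes f=f\otimes(\chi_\lambda-\chi_\mu)$, which proves
the first claim.

Suppose $\lambda\sim\mu$. Then \eqref{e:derivation} says that $f/\chi_\lambda$ is a
homomorphism from $G$ to the additive group of $k$. If $p=0$, it is a Laurent
polynomial in finitely many $P_a$ (and $t$), and so is a regular homomorphism on
a torus. It vanishes on the points of finite order, which are dense. So $f=0$.

Let $p>0$, and let $\Witt$ denote the $p$-typical Witt vectors. For $p\nmid m$,
define $w_m=(w_{m,0},w_{m,1},\dots)$ by
\[
P_{mp^r}=\sum_{i=0}^rp^i\,w_{m,i}^{p^{r-i}}\qquad(r\ge0).
\]
In type $A$, the $w_{m,r}$ freely generate $\Z_{(p)}\otimes R_1$. This is the
decomposition of big Witt vectors over $\Z_{(p)}$-algebras into $p$-typical ones
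\cite[\S1]{Hesselholt}. In type $B$, the vector $w_m$ is obtained from its type
$A$ counterpart by doubling and then adding the Teichm\"uller lift of $t^m$. As
$p$ is odd, this operation is invertible, so $t$ and the $w_{m,r}$ freely
generate $\Z_{(p)}\otimes R_1$. The $P_a$ are multiplicative, and hence so are
the Witt vectors $w_m$. Therefore
\[
G/G_2\cong\prod_{p\nmid m}\Witt(k)^\times ,
\]
with an extra factor $k^\times$ in type $B$.

The homomorphism $f/\chi_\lambda$ involves finitely many factors and kills $p$th
powers. All elements of $k^\times$, and so all Teichm\"uller lifts, are $p$th
powers. So are the elements of $1+p^2\Witt(k)$. Indeed, the integer polynomial
$((1+pu)^p-1)/p^2$ reduces modulo $p$ to $u$ if $p$ is odd and to $u+u^2$ if
$p=2$. Since $k$ is algebraically closed, Hensel's lemma shows that it takes
every value in $\Witt(k)$.

The quotient of $\Witt(k)^\times$ by the Teichm\"uller lifts and
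$1+p^2\Witt(k)$ is the additive group of $k$, with coordinate
$s_m=w_{m,1}/w_{m,0}^p$ on the factor indexed by $m$. Evaluating at
$w_m=(1,s_m,0,\dots)$ (and $t=1$) shows that $f/\chi_\lambda$ is a polynomial in
the $s_m$. It is additive, so it is a linear combination of the $s_m^{p^r}$.
Since $w_{m,0}=P_m$, we obtain
\[
f=\sum_{p\nmid m}\ \sum_{r\ge0}c_{m,r}\,
\frac{\chi_\lambda}{P_m^{p^{r+1}}}\,w_{m,1}^{p^r}.
\]
Conversely, each such sum has degree $n$ and satisfies \eqref{e:derivation}. Its
terms are multiples of distinct Laurent monomials in the generators of $kR_1$,
and $P_m$ has exponent $n_m(\lambda)$ in $\chi_\lambda$. So the sum lies in $kR_1$
exactly when $p^{r+1}\le n_m(\lambda)$ for all nonzero $c_{m,r}$. There are
$\lp(\lambda)$ pairs $(m,r)$ satisfying this inequality.
\end{proof}

\section{The Quiver of $\Inv{\Sn}$}
\label{s:A}

\begin{Theorem}
\label{t:A}
Let $k$ be any field, of characteristic $p\ge0$. The vertices of the quiver of
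$\Inv{\Sn}$ are the $p$-equivalence classes of partitions of $n$. There are
$\lp(\lambda)$ loops at $[\lambda]$. For $[\mu]\ne[\lambda]$, there is exactly one
arrow from $[\mu]$ to $[\lambda]$ if
\[
\mu\sim\nu\cup(a,b)\qquad\text{and}\qquad\lambda\sim\nu\cup(a+b)
\]
for some partition $\nu$ and positive integers $a\ne b$, and there is no arrow
otherwise.
\end{Theorem}

Table \ref{f:S7} gives an example.

\begin{table}[ht]
\[
\begin{array}{r|ccccc}
 &421&43&52&61&7\\\hline
421&2&1&1&1&0\\
43&1&2&1&1&1\\
52&0&0&1&1&1\\
61&0&1&0&1&1\\
7&0&0&0&0&0
\end{array}
\]
\caption{The quiver of $\Inv{\mathcal S_7}$ for $p=2$. Each entry counts the
arrows from its row to its column.}
\label{f:S7}
\end{table}

\begin{proof}
Proposition \ref{p:dual} and \eqref{e:vertices} give the vertices. By Proposition
\ref{p:bounded}, all derivations lie in $kR_2$. The Lyndon words of length $2$ are
the words $ab$ with $a<b$, and \eqref{e:substitution} gives
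\[
M_{ab}(g*h)=P_{a+b}(g)M_{ab}(h)+M_{ab}(g)P_a(h)P_b(h).
\]
So Proposition \ref{p:lowering} applies with $D_{ab}=M_{ab}$ and
$T_{ab}=P_{a+b}$. Modulo $kR_1$, the $(\chi_\lambda,\chi_\mu)$-derivations
therefore have a basis indexed by the pairs $a<b$ that satisfy the condition of
the theorem.

For any such pair, $\chi_\mu/\chi_\lambda=P_aP_b/P_{a+b}$. A partition with two
unequal parts is $p$-regular for every $p$. So Lemma \ref{l:unique} shows that
there is at most one such pair, and that there is none if $\lambda\sim\mu$.
Proposition \ref{p:one} and Lemma \ref{l:arrows} complete the proof.
\end{proof}

\section{The Quiver of $\Inv{\Bn}$}
\label{s:B}

\begin{Theorem}
\label{t:B}
Let $k$ be any field, of characteristic $p\ge0$.
\begin{enumerate}
\item If $p=2$, then the quiver of $\Inv{\Bn}$ has one vertex and $n$ loops.
\item If $p\ne2$, then its vertices are the $p$-equivalence classes of partitions
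of $0,1,\dots,n$. There are $\lp(\lambda)$ loops at $[\lambda]$. For
$[\mu]\ne[\lambda]$, the number of arrows from $[\mu]$ to $[\lambda]$ is
\[
\begin{cases}
2&\text{if }\mu\sim\nu\cup(a,b,c),\ \lambda\sim\nu\cup(a+b+c)
   \text{ and }\#\{a,b,c\}=3,\\
1&\text{if }\mu\sim\nu\cup(a,b,c),\ \lambda\sim\nu\cup(a+b+c)
   \text{ and }\#\{a,b,c\}=2,\\
1&\text{if }\mu\sim\lambda\cup(a,b)\text{ and }a\ne b,\\
0&\text{otherwise.}
\end{cases}
\]
Each condition asks for the existence of a partition $\nu$ and positive integers
$a,b,c$ as indicated. The conditions are mutually exclusive.
\end{enumerate}
\end{Theorem}

\begin{proof}
In this proof a function without an argument is evaluated at $\gamma$, and a
primed function is evaluated at $\gamma'$. Put $H_\alpha=M_\alpha(\pi(\gamma))$.
The series $\pi(\gamma)$ is fixed by reversal, so $H_{ab}=H_{ba}$ and
\begin{equation}
\label{e:H}
2H_{ab}=P_aP_b-P_{a+b}.
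\end{equation}
From \eqref{e:substitution} and \eqref{e:Bproduct} we get
\begin{align}
M_a(\gamma*\gamma')&=t^aM_a'+M_aP_a',\label{e:B1}\\
M_{ab}(\gamma*\gamma')&=t^{a+b}M_{ab}'+t^aM_a'M_bP_b'+M_{ab}P_a'P_b'
+M_{a+b}H_{ab}'.\label{e:B2}
\end{align}

\textbf{The case $p=2$.}
Here $P_a=t^a$, so every $\chi_\lambda$ equals $t^n$ and there is one vertex. By
\eqref{e:B1}, the $n$ linearly independent elements $t^{n-a}M_a$, for
$1\le a\le n$, are derivations.

For the upper bound it suffices to show that $\bx_{(1)},\dots,\bx_{(n)}$ generate
the algebra. Let $|\alpha|+|\beta|\le n$, and let $F(u)$ and $F(u')$ have types
$\alpha$ and $\beta$. If the supports of $u$ and $u'$ meet, then the type of
$F(u+\epsilon u')$ has degree less than $|\alpha|+|\beta|$. Otherwise its type is
the concatenation $\beta\alpha$, and each face of this type arises from exactly
one pair of faces. So $\bx_\alpha\bx_\beta-\bx_{\beta\alpha}$ is a combination of
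elements $\bx_\delta$ with $|\delta|<|\alpha|+|\beta|$. Since
$\bx_\emptyset=1$, generation follows by induction on degree.

\medskip
From now on $p\ne2$. By Proposition \ref{p:bounded}, all derivations lie in
$kR_3$. We construct the elements required by Proposition \ref{p:lowering} for
$l=2$ and $l=3$.

\medskip
\textbf{Words of length two.}
For $a<b$, define
\[
4D_{ab}=2(M_{ab}-M_{ba})+t^aM_b-t^bM_a .
\]
Since $M_{ab}+M_{ba}\in R_1$, we have $D_{ab}\in M_{ab}+kR_1$. By \eqref{e:B1},
\eqref{e:B2} and the symmetry of $H_{ab}$,
\begin{align*}
4D_{ab}(\gamma*\gamma')
&=4t^{a+b}D_{ab}'+2(M_{ab}-M_{ba})P_a'P_b'\\
&\qquad+t^aM_bP_b'\big(2M_a'+(t')^a\big)-t^bM_aP_a'\big(2M_b'+(t')^b\big)\\
&=4t^{a+b}D_{ab}'+4D_{ab}P_a'P_b'.
\end{align*}
So \eqref{e:D} holds with $T_{ab}=t^{a+b}$.

\medskip
\textbf{Words of length three.}
For a Lyndon word $abc$, put
\[
U_0=P_{a+b+c},\quad U_1=P_{a+b}P_c,\quad U_2=P_aP_{b+c},\quad U_3=P_aP_bP_c,
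\]
and define
\[
8D_{abc}=4H_{abc}+(U_1-U_0)+(U_2-U_0).
\]
By the definition of $\pi$, we have $H_{abc}\equiv M_{abc}+M_{cba}$ modulo $R_2$.
Also $M_{abc}-M_{cba}\in R_2$, because it differs from $M_{ab}M_c-M_aM_{cb}$ by
terms of length at most two. So $D_{abc}\in M_{abc}+kR_2$. Equations
\eqref{e:substitution}, \eqref{e:pi} and \eqref{e:H} give
\[
4H_{abc}(\gamma*\gamma')=4U_0H_{abc}'+4H_{abc}U_3'
+\sum_{i=1}^2(U_i-U_0)(U_3'-U_i').
\]
The $U_i$ are multiplicative, so for $i=1,2$,
\[
(U_i-U_0)(\gamma*\gamma')
=U_0(U_i'-U_0')+(U_i-U_0)U_3'-(U_i-U_0)(U_3'-U_i').
\]
Adding these three equations proves \eqref{e:D} with $T_{abc}=P_{a+b+c}$.

\medskip
\textbf{Counting the arrows.}
The vertices are given by Proposition \ref{p:dual} and \eqref{e:vertices}. Apply
Proposition \ref{p:lowering} for $l=3$ and then for $l=2$. Modulo $kR_1$, the
$(\chi_\lambda,\chi_\mu)$-derivations have a basis indexed by
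\begin{enumerate}
\item[(a)] the Lyndon words $abc$ with $\mu\sim\nu\cup(a,b,c)$ and
$\lambda\sim\nu\cup(a+b+c)$ for some $\nu$, and
\item[(b)] the pairs $a<b$ with $\mu\sim\lambda\cup(a,b)$.
\end{enumerate}
In (a) we have $|\lambda|=|\mu|$ and in (b) we have $|\lambda|<|\mu|$, so the two
do not occur together. In (b) the partition with parts $a,b$ is $p$-regular, so
it is determined by $\chi_\mu/\chi_\lambda$. In (a) the letters of a Lyndon word
are not all equal, so they form a $p$-regular partition, even when $p=3$. By Lemma
\ref{l:unique}, this partition is determined by $\chi_\mu/\chi_\lambda$, and
$\lambda\not\sim\mu$.

Three different letters can be arranged into exactly two Lyndon words. Three
letters of which exactly two are equal can be arranged into exactly one. The
theorem now follows from Proposition \ref{p:one} and Lemma \ref{l:arrows}.
\end{proof}

\section{On the Quiver of $\Inv{\Dn}$}
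\label{s:D}

Let $\Dn\subset\Bn$ be the subgroup of signed permutations with an even number
of sign changes. For a partition $\lambda$ of $n$, a \defn{flat of shape
$\lambda$} is the span of vectors with entries in $\{0,\pm1\}$ whose supports
partition $\{1,\dots,n\}$ into sets of sizes $\lambda_1,\lambda_2,\dots$. These
are the flats of $\Dn$ that lie in no coordinate hyperplane. The group $\Bn$ is
transitive on the flats of shape $\lambda$. If $\lambda$ has an odd part, then so
is $\Dn$, because negating a support of odd size fixes the flat. In that case
$\lambda$ labels a vertex of the quiver.

\begin{Theorem}
\label{t:D}
Suppose $p\nmid|\Dn|$. Let $\lambda$ be a partition of $n$ into $r$ odd parts, and
let $\mu$ be a partition of $n$ into $r$ odd and $r$ even parts. Suppose that
every part of $\mu$ is smaller than every part of $\lambda$. Then the number of
arrows from $\mu$ to $\lambda$ in the quiver of $\Inv{\Dn}$ is the number of
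multisets of pairs $\{(a_1,b_1),\dots,(a_r,b_r)\}$, with $a_i$ odd and $b_i$
even, such that $\mu$ has parts $a_1,b_1,\dots,a_r,b_r$ and $\lambda$ has parts
$a_1+b_1,\dots,a_r+b_r$.
\end{Theorem}

We use the following results of Saliola \cite[Theorems 5.2 and 6.2]{Saliola},
which hold for $p\nmid|W|$. Let $\mathcal Q$ be the quiver whose vertices are the
flats, with an arrow $X\to Y$ when $Y$ has codimension one in $X$. There is a
surjective algebra map $\varphi:k\mathcal Q\to k\Faces$ with these properties.
\begin{enumerate}
\item[(i)] Its kernel is generated by the sums of all paths of length two with
given endpoints.
\item[(ii)] The idempotents $e_X=\varphi(X)$ satisfy $w(e_X)=e_{w(X)}$. Their
orbit sums form a complete system of primitive orthogonal idempotents of
$\Inv W$.
\item[(iii)] If $C$ is a path from $X$ to $Y$ and $w\in W$ stabilizes $X$ and
$Y$, then
\[
w(\varphi(C))=\det(w|_X)\det(w|_Y)\,\varphi(wC),
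\]
where $wC$ is obtained by applying $w$ to each vertex of $C$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:D}]
Put $A=\Inv{\Dn}$, and let $\varepsilon_\lambda$ and $\varepsilon_\mu$ be the orbit
sums of idempotents for the two shapes. Then $\varepsilon_\lambda A\varepsilon_\mu$
is the space of invariants in $\bigoplus e_Yk\Faces e_X$, where the sum is over
the pairs $Y\subseteq X$ of shapes $\lambda$ and $\mu$. It lies in $\rad A$.

\medskip
\textbf{Each summand is a line.}
Each spanning vector of $Y$ is a signed sum of spanning vectors of $X$. At least
two are needed, by the hypothesis on sizes. As $\dim X=2\dim Y$, exactly two are
used. So we can write
\[
X=\langle u_1,u_1',\dots,u_r,u_r'\rangle,\qquad
Y=\langle u_1+u_1',\dots,u_r+u_r'\rangle,
\]
where the support of $u_i$ has odd size $a_i$ and that of $u_i'$ has even size
$b_i$. The flats between $Y$ and $X$ are obtained by merging some of the pairs
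$u_i,u_i'$ into $u_i+u_i'$. So the paths from $X$ to $Y$ correspond to the
orderings of $1,\dots,r$. The relations (i) say precisely that exchanging two
consecutive steps changes the sign. Hence $e_Yk\Faces e_X$ is one dimensional.

\medskip
\textbf{The stabilizer acts trivially on this line.}
Suppose $w\in\Dn$ stabilizes $X$ and $Y$. Then $w(u_i)=s_iu_{\tau(i)}$ and
$w(u_i')=s_iu_{\tau(i)}'$ for some permutation $\tau$ and signs $s_i$. All entries
of $\sum_i(u_i+u_i')$ are $\pm1$, and elements of $\Dn$ preserve their product.
Each $a_i+b_i$ is odd, so $\prod s_i=1$. Thus $\det(w|_X)=1$ and
$\det(w|_Y)=\operatorname{sgn}\tau$. For a path $C$ from $X$ to $Y$ we have
$\varphi(wC)=(\operatorname{sgn}\tau)\varphi(C)$. By (iii), $w$ fixes
$\varphi(C)$.

It follows that $\dim\varepsilon_\lambda A\varepsilon_\mu$ is the number of
$\Dn$-orbits of pairs $(Y,X)$. Negating the support of $u_1+u_1'$ fixes the pair
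and is not in $\Dn$, so these are also the $\Bn$-orbits. They are classified by
the multisets $\{(a_i,b_i)\}$.

\medskip
\textbf{The square of the radical contributes nothing.}
There are no paths between distinct flats in one orbit, so
$\varepsilon(\rad A)\varepsilon=0$ for every orbit sum $\varepsilon$. Hence
$\varepsilon_\lambda(\rad^2A)\varepsilon_\mu$ is spanned by products $cd$ with
$c\in\varepsilon_\lambda A\varepsilon$, $d\in\varepsilon A\varepsilon_\mu$ and
$\varepsilon\ne\varepsilon_\lambda,\varepsilon_\mu$. Each component $e_Ycde_X$ is a
sum of terms $(e_Yce_Z)(e_Zde_X)$ with $Y\subsetneq Z\subsetneq X$.

In such a flat $Z$, some pair $u_i,u_i'$ is merged and some pair $u_j,u_j'$ is
not. Let $w$ negate the supports of $u_i$, $u_i'$ and $u_j$. Since
$a_i+b_i+a_j$ is even, $w\in\Dn$. It stabilizes every flat between $Z$ and $X$,
and $\det(w|_X)=-1$ while $\det(w|_Z)=1$. By (iii), it acts as $-1$ on
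$e_Zk\Faces e_X$. But it fixes $e_Zde_X$, since $d$ is invariant. So $e_Zde_X=0$,
and $cd=0$.
\end{proof}

\begin{Corollary}
\label{c:D}
\leavevmode
\begin{enumerate}
\item Let $s\ge1$ and $n=3s(18s-1)$. Over every field, the quiver of $\Inv{\Dn}$
contains at least $2^s$ arrows with a common source and a common target. If
$p\nmid|\Dn|$, these can be chosen to join orbits of flats whose dimensions
differ by $3s$.
\item In characteristic zero, it is NP-hard to decide, given $n$ in unary and two
vertices of the quiver of $\Inv{\Dn}$, whether there is an arrow from the first
to the second.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Let $\mu$ have the parts $6s,6s+1,\dots,12s-1$. Divide them into $s$ runs
$c,c+1,\dots,c+5$, and for each run give $\lambda$ the parts $2c+3$, $2c+5$ and
$2c+7$. The hypotheses of Theorem \ref{t:D} on $\lambda$ and $\mu$ hold with
$r=3s$. Each run can be paired in the two ways
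\begin{gather*}
(c+3,c),\ (c+1,c+4),\ (c+5,c+2),\\
(c+1,c+2),\ (c+5,c),\ (c+3,c+4).
\end{gather*}
So there are at least $2^s$ arrows when $p\nmid|\Dn|$. In particular, over $\Q$ the
corresponding space of derivations has dimension at least $2^s+1$. It is defined
by linear equations with integer coefficients, so its dimension cannot drop in
characteristic $p$. Now apply Lemma \ref{l:arrows}.

(2) An instance of \emph{numerical matching with target sums} consists of positive
integers $x_i,y_i,z_i$ for $1\le i\le r$. It asks whether the $x_i$ and the $y_i$
can be reordered so that $x_i+y_i=z_i$ for all $i$. This problem is NP-complete
even when the integers are written in unary \cite[Problem SP17]{GareyJohnson}.
We may assume that $\sum(x_i+y_i)=\sum z_i$. Let $N$ be the largest of the $x_i$
and $y_i$. Give $\mu$ the parts $2N+2x_i+1$ and $2N+2y_i$, and give $\lambda$ the
parts $4N+2z_i+1$. Then $n=|\lambda|=|\mu|$ is polynomial in the size of the
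instance, and Theorem \ref{t:D} applies. There is an arrow from $\mu$ to $\lambda$
exactly when the instance has a solution.
\end{proof}

\section{Future Directions}
\label{s:future}

Theorems \ref{t:A} and \ref{t:B} settle types $A$ and $B$, but the full quiver of
type $D$ remains unknown, even in characteristic zero. Corollary \ref{c:D} limits
the form that an answer can take. For example, the proofs in \cite{Saliola} rest
on the identity $\rad^2\Inv W=\Inv W\cap\rad^d(k\Faces)$, with $d=2$ in type $A$
and $d=4$ in type $B$. Such an identity forbids arrows between orbits of flats
whose dimensions differ by $d$ or more, so no single $d$ works for all the groups
$\Dn$. A description of all the multiplicities as counts of combinatorial objects,
extending Theorem \ref{t:D}, is not ruled out. For the exceptional types the
problem is a finite computation; see Pfeiffer \cite{Pfeiffer1,Pfeiffer2} for
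characteristic zero and \cite{EL} for modular cases.

The relations are also still to be found. In type $A$ and characteristic zero,
Bishop and Pfeiffer have conjectured a generating set \cite{BP}. Our proofs use
the commutators of Lemma \ref{l:commutator} only to find generators. It would be
interesting to know whether the identities among these commutators lead to a
presentation of the descent algebra in every characteristic.

\end{document}
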